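\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\U}{\mathcal U}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Local Lie algebras and the free subalgebras of
generalized Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\fg$ be one of the generalized Kac-Moody algebras of R.~Borcherds
\cite{Bor1}, and suppose that no two distinct imaginary simple roots of
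$\fg$ are orthogonal. E.~Jurisich proved in \cite[Theorem 5.1]{Jur2} that
$\fg=\fu^+\oplus(\fg_J+\fh)\oplus\fu^-$, where $\fg_J$ is the subalgebra
attached to the real simple roots and $\fu^\pm$ are free Lie algebras on
explicit integrable $\fg_J$-modules. For the Monster Lie algebra of
\cite{Bor2} this decomposition shortens part of the proof of the
Conway-Norton conjectures (see \cite{JLW}). We give a short proof of
Jurisich's theorem (Theorem~\ref{thm:free} below).

The idea is as follows. Give degree $\pm1$ to the generators belonging to
imaginary simple roots, and degree $0$ to the others. Then every defining
relation of $\fg$ can be written without leaving
$\fg_{-1}\oplus\fg_0\oplus\fg_1$. For any $\mathbb Z$-graded Lie algebra,
these three spaces act on a free module over the tensor algebra
$T(\fg_{-1})$, with $\fg_{-1}$ acting by left multiplication. In our case
the operators automatically satisfy the defining relations, so all of $\fg$
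acts. Left multiplications generate a free Lie algebra, and therefore so
does $\fg_{-1}$.

The proof in \cite{Jur2} has two stages. First one finds a presentation of
the subalgebra $\fn^+$ generated by the $e_i$, by establishing the
triangular decomposition of the algebra without Serre relations and
analyzing the ideal generated by the Serre elements. Then Lazard's
elimination theorem is applied three times. J.~Lepowsky and R.~L.~Wilson
\cite{LW} explain the elimination in terms of Hopf algebras. The shortest
complete proof known to us is that of Jurisich and Wilson \cite{JW}, who
keep the first stage and reduce the second to an elimination followed by the
computation of an ideal. The proof in \cite{Jur1} uses the character and
denominator formulas. Our argument needs no presentation of $\fn^+$, no
elimination theorem and no character formula. It quotes only the
Poincar\'e-Birkhoff-Witt theorem and its consequence that the free Lie
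algebra $L(V)$ embeds in $T(V)$ \cite[Ch.~II, \S3, no.~1]{Bou}.

The action on a tensor algebra is not new. It is the device behind V.~Kac's
theorem that a local Lie algebra has a maximal graded extension whose
positive and negative parts are free (\cite[Proposition 4]{Kac1}; compare
\cite[Theorem 1.2]{Kac2}). We prove the part that we need as
Lemma~\ref{lem:rep}. The earlier work closest to ours is that of Jurisich,
Lepowsky and Wilson \cite{JLW}, who quote Theorem~\ref{thm:free} from
\cite{Jur2} and go on to relate these algebras to Kac's maximal extensions
of local Lie algebras built from a Kac-Moody algebra and its modules (see
also \cite{BKM}). Our contribution is the observation that Kac's device
proves the theorem when it is applied to the local part of $\fg$ itself.
That local part need not be constructed, or even identified, beforehand.

The theorem is proved in Section 3. As in \cite{JLW} and \cite{JW}, we
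define $\fg_J$ as a subalgebra of $\fg$. In \cite{Jur2} it is taken as known
that this subalgebra is the Kac-Moody algebra of the corresponding submatrix
and that the generators of $\fg$ are nonzero, and the proof there also gives
defining relations for the generating modules. So that nothing is lost, we
derive these facts from the same lemma in Section 4, where we also treat the
Monster Lie algebra.

\section{Generalized Kac-Moody algebras and local Lie algebras}

\subsection{The algebra associated to a matrix}

We work over $\mathbb R$. Let $I$ be a finite or countable set and let
$A=(a_{ik})_{i,k\in I}$ be a real matrix such that:
\begin{description}
\item[(C1)] $a_{ik}=a_{ki}$ for all $i,k$;
\item[(C2)] $a_{ik}\le0$ for $i\ne k$;
\item[(C3)] $2a_{ik}/a_{ii}\in\mathbb Z$ whenever $a_{ii}>0$.
\end{description}
For $a_{ii}>0$ and $k\neq i$, let $n_{ik}$ be the positive integer
$1-2a_{ik}/a_{ii}$.

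\medskip
\noindent{\bf Definition 1}: The {\it generalized Kac-Moody algebra}
$\fg=\fg(A)$ has generators $e_i,f_i,h_i$ $(i\in I)$ and defining relations
\begin{description}
\item[(R1)] $[h_i,h_k]=0$, \ $[h_i,e_k]=a_{ik}e_k$, \
$[h_i,f_k]=-a_{ik}f_k$, \ $[e_i,f_k]=\delta_{ik}h_i$;
\item[(R2)] $(\ad e_i)^{n_{ik}}e_k=(\ad f_i)^{n_{ik}}f_k=0$ \ if $a_{ii}>0$
and $k\ne i$;
\item[(R3)] $[e_i,e_k]=[f_i,f_k]=0$ \ if $a_{ik}=0$.
\end{description}

The relations show that $\fg$ has an involution $\eta$ with $\eta(e_i)=f_i$
and $\eta(h_i)=-h_i$. They also show that $\fg$ is graded by the free
abelian group on symbols $\alpha_i$, with $e_i,h_i,f_i$ in degrees
$\alpha_i,0,-\alpha_i$. We call this the {\it root grading}.

Put $J=\{i\in I\mid a_{ii}>0\}$ and $K=I\setminus J$. Write $\fh$ for the
span of the $h_i$, and $\fn^+$ and $\fn^-$ for the subalgebras generated by
all the $e_i$ and by all the $f_i$. Define $\fn_J^+$ and $\fn_J^-$ in the
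same way using only $i\in J$, and let $\fg_J$ be the subalgebra that
$\fn_J^+$ and $\fn_J^-$ generate. Enveloping algebras are denoted by $\U$.

\subsection{A representation of a local Lie algebra}

\noindent{\bf Definition 2}: A {\it local Lie algebra}
$\fa=\fa_{-1}\oplus\fa_0\oplus\fa_1$ consists of a Lie algebra $\fa_0$, two
$\fa_0$-modules $\fa_{\pm1}$, and an $\fa_0$-module map
$\fa_1\otimes\fa_{-1}\to\fa_0$. We write all these operations as brackets and
extend them by skew-symmetry. Thus $[x,y]$ is defined for $x\in\fa_m$ and
$y\in\fa_n$ exactly when $|m+n|\le1$. A {\it representation} of $\fa$ is a
linear map $\pi:\fa\to\End X$ with $\pi([x,y])=[\pi(x),\pi(y)]$ for all such
$x,y$.

\medskip
The components of degrees $-1,0,1$ of any $\mathbb Z$-graded Lie algebra
form a local Lie algebra.

\begin{lemma}[after Kac]\label{lem:rep}
Every local Lie algebra $\fa$ has a representation $\pi$ on
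$X=T(\fa_{-1})\otimes\U(\fa_0)$ such that, for $v\in\fa_{-1}$ and
$a\in\fa_0$,
$$\pi(v)(t\otimes u)=vt\otimes u,\qquad \pi(a)(1\otimes u)=1\otimes au.$$
\end{lemma}

\noindent{\it Proof\/}: Define $\pi(v)$ by the first formula. Let $\fa_0$ act
on $T(\fa_{-1})$ by the derivations extending its action on $\fa_{-1}$, on
$\U(\fa_0)$ by left multiplication, and on $X$ by the tensor product of
these actions. Then $\pi$ preserves the brackets of $\fa_0$ with $\fa_0$ and
with $\fa_{-1}$. For $x\in\fa_1$ define $\pi(x)$ by induction on the tensor
degree:
$$\pi(x)(1\otimes u)=0,\qquad
\pi(x)(vt\otimes u)=\bigl(\pi(v)\pi(x)+\pi([x,v])\bigr)(t\otimes u).$$
This is well defined because the right side is linear in each of $v,t,u$,
and it says that $[\pi(x),\pi(v)]=\pi([x,v])$.

It remains to show that $D=[\pi(a),\pi(x)]-\pi([a,x])$ is zero for
$a\in\fa_0$ and $x\in\fa_1$. By the cases already treated,
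\begin{align*}
[[\pi(a),\pi(x)],\pi(v)]&=\pi\bigl([a,[x,v]]-[x,[a,v]]\bigr)\\
&=\pi([[a,x],v])=[\pi([a,x]),\pi(v)].
\end{align*}
So $D$ commutes with every $\pi(v)$. It also annihilates
$1\otimes\U(\fa_0)$, which generates $X$ under the $\pi(v)$. Hence $D=0$.
$\square$

\section{The free subalgebras}

For $j\in K$ define, using the adjoint action,
$$V_j^+=\U(\fn_J^+)\cdot e_j,\qquad V_j^-=\U(\fn_J^-)\cdot f_j.$$
Let $V^\pm=\sum_{j\in K}V_j^\pm$. These sums are direct, by the root
grading. Let $\fu^\pm$ be the subalgebra of $\fg$ generated by $V^\pm$.

\begin{theorem}[Jurisich]\label{thm:free}
Suppose that $A$ satisfies {\bf C1--C3} and that $a_{jk}<0$ for all distinct
$j,k\in K$. Then:
\begin{description}
\item[(a)] $\fg=\fu^+\oplus(\fg_J+\fh)\oplus\fu^-$.
\item[(b)] $\fu^\pm$ is the free Lie algebra on
$V^\pm=\bigoplus_{j\in K}V_j^\pm$.
\item[(c)] Each $V_j^-$ is an integrable highest weight $\fg_J$-module, and
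each $V_j^+$ is an integrable lowest weight $\fg_J$-module.
\end{description}
\end{theorem}

\noindent{\it Proof\/}: Write $\fg=\bigoplus_{n\in\mathbb Z}\fg_n$ for the
grading in which $\deg e_j=1$ and $\deg f_j=-1$ for $j\in K$, and all other
generators have degree $0$.

\medskip
(a) By {\bf R1} and induction on the length of a bracket,
$[\fh,\fn^\pm]\subset\fn^\pm$, $[e_i,\fn^-]\subset\fn^-+\fh$ and
$[f_i,\fn^+]\subset\fn^++\fh$. So $\fn^++\fh+\fn^-$ is an ideal containing
the generators, and it equals $\fg$. Since $\fn_J^\pm$ preserves $V^\pm$, it
preserves $\fu^\pm$. Therefore $\fn_J^\pm+\fu^\pm$ is a subalgebra of
$\fn^\pm$ containing its generators, and it equals $\fn^\pm$. Thus
$$\fg=\fu^++(\fn_J^++\fh+\fn_J^-)+\fu^-.$$
The three summands lie in positive, zero and negative degrees. Hence the sum
is direct, and
\begin{equation}\label{eq:local}
\fg_0=\fn_J^++\fh+\fn_J^-=\fg_J+\fh,\qquad \fg_{\pm1}=V^\pm.
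\end{equation}

(b) Let $\pi$ be the representation of Lemma~\ref{lem:rep} for the local Lie
algebra $\fa=\fg_{-1}\oplus\fg_0\oplus\fg_1$. Discard the vacuous case $i=k$
of {\bf R3}. Then {\it every bracket occurring in the defining relations is
defined in} $\fa$. This is clear for {\bf R1}. In {\bf R2} the elements $e_i$
and $f_i$ have degree $0$. In {\bf R3}, by hypothesis, at least one of $i,k$
lies in $J$.

The relations hold in $\fa$ because they hold in $\fg$. So the operators
$\pi(e_i),\pi(f_i),\pi(h_i)$ satisfy them too, and there is a representation
$\rho$ of $\fg$ on $X$ that agrees with $\pi$ on the generators. It also
agrees with $\pi$ on $V^-$, which is spanned by the elements
$[f_{i_1},[\dots,[f_{i_r},f_j]\dots]]$ with $r\ge0$, $i_1,\dots,i_r\in J$ and
$j\in K$, all of whose brackets are defined in $\fa$.

Thus $\rho(v)$ is left multiplication by $v$ on $X=T(V^-)\otimes\U(\fg_0)$,
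for each $v\in V^-$. If $p\in L(V^-)$ has images $\bar p$ in $\fu^-$ and
$\hat p$ in $T(V^-)$, it follows that
$$\rho(\bar p)(1\otimes1)=\hat p\otimes1.$$
Since $p\mapsto\hat p$ is injective, so is the surjection
$L(V^-)\to\fu^-$. Applying $\eta$ gives the result for $\fu^+$.

\medskip
(c) The element $f_j$ is a weight vector for $\fh$ and is annihilated by
$\fn_J^+$. By (\ref{eq:local}), $V_j^-=\U(\fg_0)\cdot f_j$, so $V_j^-$ is a
highest weight $\fg_J$-module generated by $f_j$. For $i\in J$, relations
{\bf R1} and {\bf R2} show that each generator of $\fg$ is annihilated by a
power of $\ad e_i$ and by a power of $\ad f_i$. By the Leibniz rule these
derivations are locally nilpotent on $\fg$, so $V_j^-$ is integrable.
Applying $\eta$ gives the result for $V_j^+$. $\square$

\medskip
\noindent{\bf Remark}: The proofs of (a) and (b) do not use the symmetry of
$A$. They also remain valid word for word when $K$ is any set of indices
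with $a_{jj}\le0$ and $a_{jk}\ne0$ for $j\neq k$ in $K$, and
$J=I\setminus K$. This gives the decomposition and the freeness in the
generality of \cite[Corollary 3]{JW}.

\section{The summands and the Monster Lie algebra}

\subsection{Defining relations for the summands}

We now supply the facts mentioned at the end of the introduction. Let
$A_J=(a_{ik})_{i,k\in J}$. After $e_i$ and $h_i$ are multiplied by
$2/a_{ii}$, the relations of $\fg(A_J)$ are the Chevalley-Serre relations for
the generalized Cartan matrix $(2a_{ik}/a_{ii})$, so $\fg(A_J)$ is the
Kac-Moody algebra of that matrix. The one property of Kac-Moody algebras
that we quote is that their elements $h_i$ are linearly independent
\cite[Theorem 1.2 and \S3.3]{Kac2}. (The case of infinite $J$ follows from
the finite case, since a linear dependence would be a consequence of
finitely many relations.)

\begin{proposition}\label{prop:pieces}
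Under the hypotheses of Theorem~\ref{thm:free}, the natural map
$\fg(A_J)\to\fg_J$ is an isomorphism, the $h_i$ $(i\in I)$ are linearly
independent in $\fg$, and for $j\in K$ the map $u\mapsto u\cdot f_j$ induces
an isomorphism
$$\U(\fn_J^-)\Big/\sum_{i\in J}\U(\fn_J^-)f_i^{\,n_{ij}}\;\cong\;V_j^-.$$
In particular $f_j\ne0$. The corresponding statements hold for $V_j^+$.
\end{proposition}

\noindent{\it Proof\/}: Let $\fr$ be the semidirect product of $\fg(A_J)$
with an abelian Lie algebra with basis $h_j$ $(j\in K)$, where $h_j$ acts on
the component of degree $\sum m_i\alpha_i$ as the scalar $\sum m_ia_{ji}$.
The first step of the proof of (a), together with the root grading, gives
$\fr=\fr^-\oplus\fr^0\oplus\fr^+$. Here $\fr^-$ and $\fr^+$ are generated by
the $f_i$ and by the $e_i$ with $i\in J$, and $\fr^0$ has basis $h_i$
$(i\in I)$. Define $\lambda_j\in(\fr^0)^*$ by $\lambda_j(h_i)=a_{ij}$. For the
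rest of the proof, $i\in J$ and $j,k\in K$.

In any $\fr$-module the following holds:
\begin{description}
\item[$(*)$] If $w$ has weight $-\lambda_j$ and $\fr^+w=0$, then
$\fr^+f_i^{\,n_{ij}}w=0$. If $w$ has weight $\lambda_j$ and $\fr^-w=0$, then
$\fr^-e_i^{\,n_{ij}}w=0$.
\end{description}
Indeed, $e_l$ commutes with $f_i$ for $l\ne i$, and in the first case
$$e_if_i^{\,n}w=-n\bigl(a_{ij}+\tfrac12(n-1)a_{ii}\bigr)f_i^{\,n-1}w,$$
which vanishes for $n=n_{ij}$. The second case is symmetric. We also have,
in $\fr$,
\begin{equation}\label{eq:h}
(\ad f_i)^{n_{ij}}h_j=(\ad e_i)^{n_{ij}}h_j=0,
\end{equation}
because either $n_{ij}\ge2$ or $a_{ji}=a_{ij}=0$.

Take the Verma module for $\fr$ with generator $w_j$ of weight $-\lambda_j$.
It is free over $\U(\fr^-)$ on $w_j$, and by $(*)$ the subspace
$\sum_i\U(\fr^-)f_i^{\,n_{ij}}w_j$ is a submodule. Let $W_j$ be the quotient
and let $W=\bigoplus_jW_j$. As in the usual prolongation of a graded Lie
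algebra,
$$\fa=W\oplus\fr\oplus\Hom(W,\fr)$$
is a local Lie algebra, with $(a\varphi)(w)=[a,\varphi(w)]-\varphi(aw)$ and
$[\varphi,w]=\varphi(w)$ for $a\in\fr$, $w\in W$ and $\varphi\in\Hom(W,\fr)$.

By (\ref{eq:h}) there is an $\fr^-$-module map $\varphi_j:W\to\fr$ with
$\varphi_j(w_k)=\delta_{jk}h_j$. Thus $\fr^-\varphi_j=0$. The map $\varphi_j$
adds $\lambda_j$ to weights, so it has weight $\lambda_j$. By $(*)$,
$e_i^{\,n_{ij}}\varphi_j$ is again an $\fr^-$-module map. Since $e_iw_k=0$,
its value on $w_k$ is $\delta_{jk}(\ad e_i)^{n_{ij}}h_j=0$. Hence
$e_i^{\,n_{ij}}\varphi_j=0$.

We have shown that the generators of $\fr$, together with $e_j=\varphi_j$ and
$f_j=w_j$, satisfy {\bf R1} and {\bf R2} in $\fa$. By hypothesis, each
nonvacuous case of {\bf R3} is, up to sign, a case of {\bf R2}. So the
representation $\pi$ of Lemma~\ref{lem:rep} defines a representation $\rho$
of $\fg$ on $T(W)\otimes\U(\fr)$.

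The relations of $\fg$ give a homomorphism $\sigma:\fr\to\fg$ fixing the
names of the generators, and an $\fr$-module map $\tau:W\to\fg$ with
$\tau(w_j)=f_j$. Checking on generators, we have $\rho\sigma=\pi$ on $\fr$
and then $\rho\tau=\pi$ on $W$. Therefore
$$\rho(\sigma a)(1\otimes1)=1\otimes a,\qquad
\rho(\tau w)(1\otimes1)=w\otimes1,$$
so $\sigma$ and $\tau$ are injective. This proves the statements about
$\fg_J$, the $h_i$ and $V_j^-$. We have $f_j\neq0$ because every
$n_{ij}\ge1$. For $V_j^+$, apply $\eta$. $\square$

\subsection{The Monster Lie algebra}

Let $\sum_nc(n)q^n=q^{-1}+196884q+\cdots$ be the normalized modular
invariant. Let $M$ be the matrix indexed by the pairs $(j,k)$ with
$j\in\{-1,1,2,\dots\}$ and $1\le k\le c(j)$, whose entry in position
$((j,k),(j',k'))$ is $-(j+j')$. Its only positive diagonal entry has index
$(-1,1)$, which we abbreviate to $-1$.

\begin{corollary}
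We have $\fg(M)=\fu^+\oplus(\mathfrak{sl}_2+\fh)\oplus\fu^-$, where $\fu^+$ is
freely generated by the elements
$$(\ad e_{-1})^le_{jk}\qquad(j\ge1,\ 1\le k\le c(j),\ 0\le l<j)$$
and $\fu^-$ is freely generated by their images under $\eta$.
\end{corollary}

\noindent{\it Proof\/}: Theorem~\ref{thm:free} applies, since $-(j+j')<0$ for
$j,j'\ge1$. We have $n_{-1,(j,k)}=j$, so by Proposition~\ref{prop:pieces} the
listed elements form a basis of $V^+$. $\square$

\medskip
\noindent{\bf Remark}: By \cite[Theorem 6.1]{Jur2}, which rests on
\cite{Bor2} and which we do not reprove, the Monster Lie algebra $\fm$ is the
quotient of $\fg(M)$ by its center. The quotient map is injective on
$\fn^\pm$ and takes $\fh$ onto a two-dimensional space. The corollary
therefore gives $\fm=\fu^+\oplus\mathfrak{gl}_2\oplus\fu^-$, with the same
free generators.

\end{document}
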